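# Equation of state and transport coefficients of hot and dense QCD matter near a 3D Ising critical end-point in a stable and causal dynamical quasiparticle model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We include a first-order transition and a critical end-point (CEP) of the three-dimensional Ising class in the equation of state (EoS) of QCD matter, and prove that the result is thermodynamically stable and causal. Three pressures are merged by an explicit convex function, which turns the triple point of their Maxwell construction into an Ising critical point. From any smooth, stable and causal crossover EoS we obtain an explicit EoS for any number of conserved charges, any position of the CEP and any smooth transition line. The entropy jump along this line can grow to any fraction below one of the plasma entropy. The crossover EoS is reproduced identically up to a freely chosen chemical potential below the CEP. We also carry out the momentum integral of the dynamical quasiparticle model exactly. This gives a necessary and sufficient condition for an EoS to be reproduced by quark and gluon masses, which are then unique and thermodynamically consistent. Finally, we derive the kinetic viscosities and conductivities at the CEP and their leading singular corrections.

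## I. Introduction

Whether the QCD crossover turns into a first-order transition at large baryon chemical potential $\mu_B$ is still unknown, because the sign problem confines lattice QCD (lQCD) to moderate $\mu_B/T$. Simulations of heavy-ion collisions therefore need a family of equations of state that agree with lQCD and contain a CEP of adjustable position and strength. Every member must be stable and causal. Viscous hydrodynamics and microscopic transport also need transport coefficients and parton properties that belong to the same EoS.

Soloveva, Aichelin and Bratkovskaya [1] addressed this need by adding a critical term to the coupling of the dynamical quasiparticle model (DQPM) [2]. Their model, DQPM-CP, describes $T>T_c$ and places the CEP at $(T,\mu_B)=(0.100,0.960)$ GeV. Its fitted specific-heat exponent, $0.63$, is close to the mean-field value $2/3$. The critical term acts only on the line $\mu_B=\mu_B^{CEP}$. The pressure, an integral over $\mu_B$, is insensitive to it, so the singular entropy is not a derivative of that pressure.

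Other constructions fall into two groups. The first maps the Ising scaling function onto a smooth background [3–7]. The exponents are then correct, but stability and causality must be tested numerically for each parameter set. The EoS of Ref. [6] reaches $\mu_B=0.7$ GeV in this way. In the recent four-dimensional EoS of Monnai et al. [7], stability is checked for $\mu_B\le0.56$ GeV and causality along selected isentropes, and the strength of the critical term is restricted. The second approach is the statistical mixture of Yang et al. [8], which is closest to the present work. It guarantees stability, but its critical point has mean-field exponents.

Here we construct an EoS that has Ising scaling and is provably stable and causal, including in the mixed phase. To our knowledge no earlier construction combines these properties. As in Ref. [8], the input pressures are treated as components of a mixture. The new ingredient is a third component, whose weight plays the role of the Ising energy density. All results are analytic.

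Section II contains the quasiparticle thermodynamics and the merging function. In Sec. III we prove stability and causality, give the EoS for a prescribed phase diagram, and study the approach to the CEP. Transport coefficients follow in Sec. IV and conclusions in Sec. V.

## II. Ingredients of the model

### A. Thermodynamics of off-shell quasiparticles

We consider gluons ($d_g=16$) and three degenerate quark flavors ($d_q=d_{\bar q}=18$), with baryon numbers $B_i=0,\pm1/3$ and chemical potentials $B_i\mu_B$. The propagators are $(\omega^2-p^2-m_i^2+2i\Gamma_i\omega)^{-1}$, with masses $m_i$ and widths $\Gamma_i$. Written with positive frequencies, the DQPM entropy density [2] is

$$
s^{dqp}=\sum_i d_i\int_0^\infty\! d\omega\,\frac{\partial f_i}{\partial T}\,\mathcal N_i(\omega),\qquad
\mathcal N_i=\frac1\pi\int\!\frac{d^3p}{(2\pi)^3}\,(\varphi-\sin\varphi\cos\varphi). \tag{1}
$$

Here $f_i$ is the Bose or Fermi function and $\varphi=\arg(p^2+m_i^2-\omega^2+2i\Gamma_i\omega)\in(0,\pi)$. The baryon density $n^{dqp}$ has $\partial f_i/\partial\mu_B$ in place of $\partial f_i/\partial T$.

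The momentum integral can be done exactly. Set $z=\omega^2-m_i^2+2i\Gamma_i\omega=(k+i\kappa)^2$ with $k,\kappa>0$. Then

$$
\frac{d}{dp}(\varphi-\sin\varphi\cos\varphi)=-\frac{4p\,(2k\kappa)^3}{|p^2-z|^4},\qquad
|p^2-z|^2=p^2\Big[\big(p-|z|/p\big)^2+4\kappa^2\Big].
$$

Since $\varphi-\sin\varphi\cos\varphi=O(p^{-6})$, we can integrate by parts without boundary terms. The Cauchy–Schlömilch identity $\int_0^\infty g\big((p-c/p)^2\big)dp=\int_0^\infty g(u^2)du$ then gives

$$
\mathcal N_i=\frac{2(2k\kappa)^3}{3\pi^3}\int_0^\infty\!\frac{du}{(u^2+4\kappa^2)^2}=\frac{k^3}{6\pi^2},\qquad
k=\mathrm{Re}\sqrt{\omega^2-m_i^2+2i\Gamma_i\omega}. \tag{2}
$$

For $\Gamma_i\to0$ this is the ideal-gas result. From $2k^2=\mathrm{Re}\,z+|z|$ we have $\partial k^2/\partial m_i^2=-k^2/|z|$, and $k\to0$ for $m_i\to\infty$.

Now let the widths be given smooth functions of $T$ and $\mu_B>0$, or zero. Let $s$ and $n$ be the derivatives of a given pressure $P$. We look for masses with $s^{dqp}=s$ and $n^{dqp}=n$.

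The kernel of $n^{dqp}$ is proportional to $f_q(1-f_q)-f_{\bar q}(1-f_{\bar q})$. It is positive because $|\omega-\mu_B/3|<\omega+\mu_B/3$. Hence $n^{dqp}$ decreases strictly to zero as $m_q$ grows, and $n$ fixes $m_q$. Likewise $\partial f_g/\partial T>0$, so the gluon entropy $s_g$ decreases strictly to zero as $m_g$ grows, and the remaining entropy fixes $m_g$. Positive masses therefore exist **if and only if**

$$
0<n<n^{dqp}\big|_{m_q=0},\qquad 0<s-s_{q+\bar q}(m_q)<s_g\big|_{m_g=0}, \tag{3}
$$

and they are unique. The Jacobian $\partial(n^{dqp},s^{dqp})/\partial(m_q^2,m_g^2)$ is triangular with nonzero diagonal. The masses are thus smooth functions of $(T,\mu_B,s,n)$, even where $s$ and $n$ are singular functions of $(T,\mu_B)$.

Define $P_i=d_i\int d\omega\,\mathcal N_if_i$ and $\mathcal B=\sum_iP_i-P$. The terms in $dT$ and $d\mu_B$ cancel in $d\mathcal B$, leaving

$$
d\mathcal B=\sum_i\Big(\frac{\partial P_i}{\partial m_i^2}\,dm_i^2+\frac{\partial P_i}{\partial\Gamma_i}\,d\Gamma_i\Big). \tag{4}
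$$

This is the Gorenstein–Yang consistency condition [9]. It holds without solving a flow equation [10] and without a correction to the quasiparticle density [11]. Independent quark and gluon masses have previously been fitted to thermodynamic data with neural networks [12]. Equation (3) states when an exact solution exists.

### B. The Ising scaling function

We use the linear parametric model of Schofield, Litster and Ho [13] and verify its convexity. The exponents are $\beta=0.3264$ and $\gamma=1.2371$ [14], with $\alpha=2-2\beta-\gamma$ and $\Delta=\beta\delta=\beta+\gamma$. For $R\ge0$ and $|\theta|\le1$,

$$
h=R^{\Delta}\theta(1-\theta^2),\quad r=R(1-b^2\theta^2),\quad M=R^\beta\theta,\quad U=R^{1-\alpha}(e_0+e_2\theta^2), \tag{5}
$$

where

$$
b^2=\frac{\gamma-2\beta}{\gamma(1-2\beta)},\quad C_0=\frac{\gamma(\gamma-1)}{2\alpha b^2},\quad e_0=\frac{C_0}{1-\alpha},\quad e_2=-\frac{\gamma(1-2\beta)}{2\alpha}.
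$$

Numerically, $b^2\simeq1.360$, $e_0\simeq1.10$ and $e_2\simeq-1.95$. The coordinates cover the $(h,r)$ plane, and $\theta=\pm1$ are the two sides of the half-line $h=0$, $r<0$.

Let $\{X,Y\}=\partial_RX\,\partial_\theta Y-\partial_\theta X\,\partial_RY$, and put $D=1-(1-2\beta)b^2\theta^2\ge2\beta/\gamma$ and $c=(2\Delta-3)/(1-2\beta)>0$. Differentiation gives

$$
\{M,h\}=-\{U,r\}=-\gamma\theta R^{1-\alpha}D,\qquad \{r,M\}=R^\beta D,
$$
$$
\{r,h\}=R^\Delta D\,(1+c\theta^2),\qquad \{U,M\}=C_0R^{\beta-\alpha}D.
$$

The first relation says that $M\,dh+U\,dr$ is closed. By scaling, its potential is $G^0=(\Delta\,hM+rU)/(2-\alpha)$. The other relations give

$$
G^0_{hh}=\frac{R^{-\gamma}}{1+c\theta^2}>0,\qquad G^0_{rr}-\frac{(G^0_{hr})^2}{G^0_{hh}}=C_0R^{-\alpha}>0. \tag{6}
$$

The function $G^0$ is continuous, and $M$ jumps upward across the half-line. So $G^0$ is convex. It is even in $h$, and it is nonnegative because its value and gradient vanish at the origin.

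For $|h|,|r|\le1$ one has $R<5$. This follows from the equation for $r$ when $\theta^2\le0.5$ or $\theta^2\ge0.9$, and from the equation for $h$ in between. Hence $|M|+|U|<7$ there, and

$$
G(h,r)=\tfrac12\,G^0\!\left(\tfrac{h}{14},\tfrac{r}{14}\right)\quad\text{obeys}\quad |G_h|+|G_r|\le\tfrac14\quad\text{for } |h|,|r|\le14. \tag{7}
$$

The linear model has the Ising exponents and approximates the universal scaling function. In Secs. II C, III A and III B it can be replaced by any more accurate convex scaling function normalized as in Eq. (7).

### C. Inclusion of the CEP

We use the regularized maximum, a standard tool of convex analysis [15]:

$$
\mathcal M(u,u')=\tfrac12\big[u+u'+\psi(u-u')\big].
$$

Here $\psi$ is smooth, even and convex, with $\psi(t)=|t|$ for $|t|\ge1$. One may take $\psi'(t)=\tanh[t/(1-t^2)]$ for $|t|<1$. The function $\mathcal M$ is convex, and its two partial derivatives are nonnegative and add up to one. It exceeds $\max(u,u')$ by an amount between $0$ and $1/2$, and equals it for $|u-u'|\ge1$.

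Define

$$
F_1=\mathcal M(|h|,r),\qquad F_2=2+\frac r2+G,\qquad N=\max(|h|,r)-\frac r2,
$$

$$
F(h,r)=\begin{cases}\mathcal M(F_1,F_2),&N<7,\\ F_1,&N\ge6.\end{cases} \tag{8}
$$

The two lines agree where they overlap. Indeed, $\max(|h|,|r|)\le2N$, so Eq. (7) gives $G\le N/2$ for $N\le7$. For $6\le N\le7$ it follows that $F_2-F_1\le2+G-N\le-1$.

We need three properties of $F$.

1. **$F$ is convex, with $F_r\ge0$ and $|F_h|+F_r\le1$.** A convex nondecreasing function of convex functions is convex, and convexity is a local property. The gradient of $F$ is a convex combination of the gradients of $|h|$, $r$ and $F_2$. Each of these obeys the two inequalities, the last by Eq. (7).

2. **$F=F_2$ for $N\le1/2$.** There $F_2-F_1\ge2+G-N-\frac12\ge1$.

3. **$F$ is smooth off the half-line $h=0$, $r\le0$, and $F_h(0^+,r)>0$ for $r<0$.** The only other possible singularity is the kink of $F_1$ at $h=0$, $0<r\le1$. On that segment $F_2-F_1=2+G-\psi(r)/2\ge3/2$, so $F=F_2$ nearby. For $r<0$, both $F_1$ and $F_2$ have a positive $h$-derivative at $h=0^+$.

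Given three smooth pressures $P_0,P_+,P_-$ and a constant pressure scale $\Lambda>0$, the model is

$$
\boxed{\;P=\frac{P_++P_-}{2}+\Lambda F(h,r),\qquad h=\frac{P_+-P_-}{2\Lambda},\qquad r=\frac{2P_0-P_+-P_-}{2\Lambda}.\;} \tag{9}
$$

The input $P_0$ is the crossover EoS, while $P_+$ and $P_-$ describe the two phases at high density. Replacing $F$ by $\max(|h|,r)$ would give the Maxwell construction $\max(P_0,P_+,P_-)$. Equation (8) smooths two of its three transition lines and ends the third in an Ising point.

## III. EoS at finite temperature and chemical potentials

Let $x=(T,\boldsymbol\mu)$, where $\boldsymbol\mu$ may be $\mu_B$ alone or $(\mu_B,\mu_Q,\mu_S)$. We write $\rho=\nabla P=(s,\mathbf n)$, $w=x\cdot\rho=\epsilon+P$, and $\chi$ for the Hessian of $P$.

Let $\mathcal D$ be the derivative along an isentropic compression, normalized by $\mathcal D\rho=\rho$, and put $v=\mathcal Dx$. Then $\mathcal DP=v\cdot\rho$ and $\mathcal D\epsilon=w$, so $c_s^2=v\cdot\rho/w$. In a single phase with $\chi>0$ we have $v=\chi^{-1}\rho$ and

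$$
w\,c_s^2=\rho^T\chi^{-1}\rho=\max_y\,\big(2y\cdot\rho-y^T\chi y\big). \tag{10}
$$

We call a pressure *admissible* if $w>0$, $\chi>0$ and $c_s^2\le1$. By Eq. (10), the last condition is linear in $P$:

$$
L_y[P]\equiv x\cdot\nabla P-2y\cdot\nabla P+y^T\chi y\ge0\qquad\text{for all }y. \tag{11}
$$

Inequality (11) by itself implies $w\ge0$ and $\chi\ge0$. Adding a function that satisfies it to an admissible pressure therefore preserves admissibility. A matrix form of this condition, and its persistence under linear interpolation, appear in Ref. [16].

### A. Stability and causality

Differentiating Eq. (9) gives

$$
\rho=\sum_{a=0,\pm}\nu_a\rho_a,\qquad \nu_0=F_r,\qquad \nu_\pm=\tfrac12(1-F_r\pm F_h). \tag{12}
$$

By property 1, the weights $\nu_a$ are nonnegative and add up to one.

We assume that each input is admissible wherever its weight is nonzero. We also assume that the inputs cross transversally. This means $\rho_+\ne\rho_-$ where $P_+=P_-\ge P_0$, and that $\nabla h$ and $\nabla r$ are independent where all three pressures agree. **Then, for every $\Lambda>0$, the following statements hold.**

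**(a)** $P=P_a$ wherever $P_a$ exceeds both other inputs by at least $12\Lambda$.

**(b)** $P$ is smooth except on the set $P_+=P_-\ge P_0$. It has a first-order transition where $P_+=P_->P_0$. Near the points where all three inputs agree,

$$
P=\tfrac14(2P_0+P_++P_-)+2\Lambda+\Lambda\,G(h,r), \tag{13}
$$

so these are Ising critical points.

**(c)** $P$ is thermodynamically stable. In the pure phases and in the mixed phase,

$$
0\le c_s^2\le\frac{\sum_a\nu_aw_a\,c_{s,a}^2}{\sum_a\nu_aw_a}\le1. \tag{14}
$$

To prove (a), note that the margin implies $N\ge6$ and $\big||h|-r\big|\ge12$. Hence $F=\max(|h|,r)$.

Statement (b) follows from properties 2 and 3. Since $F$ is even in $h$, the densities jump by

$$
\rho\big|_{h=0^+}-\rho\big|_{h=0^-}=F_h(0^+,r)\,(\rho_+-\rho_-). \tag{15}
$$

For (c), let $J=\partial(h,r)/\partial x$. A second differentiation of Eq. (9) gives

$$
\chi=\sum_a\nu_a\chi_a+\Lambda\,J^TF''J>0. \tag{16}
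$$

The jump (15) is a positive multiple of $\nabla h$, so the kink is convex as well. This proves stability.

Equation (12) also holds in the mixed phase. There $h=0$ and $\nu_0=F_r(0,r)$, while $\nu_+-\nu_-$ lies between $\pm F_h(0^+,r)$ according to the lever rule. In either case, apply $\mathcal D$ to Eq. (12) and multiply by $v$. Using $\sum_a\mathcal D\nu_a=0$, we obtain

$$
v\cdot\rho=\sum_a\nu_a\,v^T\chi_av+\Lambda\big[\mathcal Dh\;\mathcal D(\nu_+-\nu_-)+\mathcal Dr\;\mathcal D\nu_0\big].
$$

In a pure phase the bracket is the quadratic form of $F''$. In the mixed phase it equals $F_{rr}(0,r)(\mathcal Dr)^2$. Both are nonnegative, so $v\cdot\rho\ge\sum_a\nu_av^T\chi_av\ge0$. Therefore

$$
w\,c_s^2=2v\cdot\rho-v\cdot\rho\le\sum_a\nu_a\big(2v\cdot\rho_a-v^T\chi_av\big)\le\sum_a\nu_aw_ac_{s,a}^2,
$$

where the last step is Eq. (10) for each input. Since $w=\sum_a\nu_aw_a$, Eq. (14) follows.

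Any stronger bound shared by the inputs, such as $c_s^2\le1/3$, is inherited too. Adding constants to $P_\pm$ preserves their admissibility, so the CEP can be moved by adjusting two bag constants.

### B. EoS for a prescribed phase diagram

The inputs $P_\pm$ may be taken from hadronic and partonic models. We now show that they can also be built from $P_0$ alone.

Let $|\boldsymbol\mu|$ be a Euclidean norm that reduces to $|\mu_B|$ on the baryon axis. Let $P_0$ be smooth and admissible for $|\boldsymbol\mu|\le\mu_{\max}$, with $P_0\ge0$ and $s_0>0$. The following quantities can be chosen freely:

- a smooth transition temperature $T_t(\boldsymbol\mu)>0$;
- a matching radius $\mu_0$ and a critical radius $\mu_c$, with $0<\mu_0<\mu_c<\mu_{\max}$;
- a transition strength $0<\lambda<1$ and a scale $\Lambda>0$.

With $P_t(\boldsymbol\mu)=P_0(T_t(\boldsymbol\mu),\boldsymbol\mu)$ and $K=|\boldsymbol\mu|^4/\mu_c^4-1$, we set

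$$
P_+=P_0+AK,\qquad P_-=(1-\lambda)P_0+\lambda P_t+AK. \tag{17}
$$

The constant $A$ is any number with $A\ge\max(A_1,A_2)$, where

$$
A_1=\frac{12\Lambda+\lambda\max_{|\boldsymbol\mu|\le\mu_0}P_t}{1-\mu_0^4/\mu_c^4},\qquad
A_2=\lambda\max_{\mu_0\le|\boldsymbol\mu|\le\mu_{\max}}\frac{\mu_c^4}{|\boldsymbol\mu|^4}\Big(|\boldsymbol\mu|\,|\nabla P_t|+\tfrac12|\boldsymbol\mu|^2\|P_t''\|\Big). \tag{18}
$$

Derivatives are taken in coordinates orthonormal for the chosen norm, and $\|\cdot\|$ is the operator norm.

**For every such choice, the pressure (9) is stable and causal on the whole domain. It equals $P_0$ for $|\boldsymbol\mu|\le\mu_0$ at all temperatures. Its only singularities are a first-order transition at $T=T_t(\boldsymbol\mu)$, $|\boldsymbol\mu|>\mu_c$, and the Ising critical points at $T=T_t(\boldsymbol\mu)$, $|\boldsymbol\mu|=\mu_c$.**

We verify the assumptions of Sec. III A. For $|\boldsymbol\mu|\le\mu_0$, the inequalities $A\ge A_1$ and $P_0\ge0$ give $P_0-P_\pm\ge12\Lambda$. Thus $P=P_0$ and $\nu_\pm=0$ there.

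For $|\boldsymbol\mu|\ge\mu_0$, write the chemical-potential components of $y$ as $|\boldsymbol\mu|\,\mathbf u$. Split $\mathbf u$ into parts parallel and perpendicular to $\boldsymbol\mu$. Then

$$
L_y[K]=\frac{4|\boldsymbol\mu|^4}{\mu_c^4}\big(1-2u_\parallel+3u_\parallel^2+u_\perp^2\big)\ge\frac{2|\boldsymbol\mu|^4}{\mu_c^4}\,(1+|\mathbf u|^2),
$$

because $1-4u_\parallel+5u_\parallel^2>0$. Using $1+2|\mathbf u|\le2(1+|\mathbf u|^2)$, we also have

$$
\big|L_y[P_t]\big|\le\big(2|\boldsymbol\mu|\,|\nabla P_t|+|\boldsymbol\mu|^2\|P_t''\|\big)(1+|\mathbf u|^2).
$$

For $A\ge A_2$, both $AK$ and $AK+\lambda P_t$ satisfy Eq. (11). Hence $P_+$ and $P_-$ are admissible.

Finally, Eq. (17) gives

$$
h=\frac{\lambda(P_0-P_t)}{2\Lambda},\qquad r=h-\frac{AK}{\Lambda}.
$$

Since $\partial_Th=\lambda s_0/2\Lambda>0$, the set $h=0$ is exactly $T=T_t$. On it, $r<0$ is equivalent to $|\boldsymbol\mu|>\mu_c$. At $|\boldsymbol\mu|=\mu_c$ the vector $\nabla K$ is nonzero and has no $T$ component, so $\nabla h$ and $\nabla r$ are independent. This completes the proof.

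The entropy density and its jump are

$$
s=(1-\lambda\nu_-)\,s_0,\qquad s\big|_{T_t^+}-s\big|_{T_t^-}=\lambda s_0\,F_h(0^+,-AK/\Lambda). \tag{19}
$$

The entropy is therefore positive. Because $A\ge12\Lambda$, the jump equals $\lambda s_0$ for $|\boldsymbol\mu|\ge2^{1/4}\mu_c$, where the hot phase has $s=s_0$. The range $\lambda<1$ thus covers every jump that leaves the cold phase with positive entropy.

As an example, take the phase boundary of Ref. [1],

$$
T_t=T_0\big[1-0.00989\,(\mu_B/T_0)^2\big],\qquad T_0=0.158\ \text{GeV},
$$

with $(\mu_0,\mu_c,\mu_{\max})=(0.6,\,0.96,\,1.5)$ GeV. The CEP lies at $(0.100,0.960)$ GeV. For any background with the properties above, the EoS is stable and causal up to $1.5$ GeV on both sides of the transition. Every lQCD constraint that $P_0$ satisfies at $\mu_B\le0.6$ GeV is retained exactly.

The parton masses follow from Sec. II A wherever Eq. (3) holds. For the smallest allowed $A$, Eq. (12) gives $\rho-\rho_0=O(\lambda)+O(\Lambda)$. If $P_0$ satisfies Eq. (3) on a compact region, then so does $P$ for sufficiently small $\lambda$ and $\Lambda$.

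### C. Approaching the CEP

From here on $x=(T,\mu_B)$. The index $c$ marks values at the CEP, and $R$ is the parameter of Eq. (5) at $(h/14,r/14)$. We have $x-x_c=O(R)$ and $\rho-\rho_c=O(R^\beta)$.

By Eq. (16), the matrix $Z=J^{-T}\chi J^{-1}$ has the form $Z=\Lambda G''+Y+O(R^\beta)$, where $Y$ is constant and positive definite. Scaling gives $G_{hr}=O(R^{\beta-1})$. With Eq. (6) we find $1/Z_{hh}=O(R^\gamma)$ and $Z_{hr}/Z_{hh}=O(R^{\Delta-1})$. Since $\Delta-1>\beta$,

$$
Z_{rr}-\frac{Z_{hr}^2}{Z_{hh}}=S+O(R^\beta),\qquad S=\frac{\Lambda C_0}{392}\,R^{-\alpha}+Y_{rr}.
$$

It follows that $Z^{-1}=\mathrm{diag}(0,1/S)+O(R^{\alpha+\beta})$. Let $\ell=(\partial x/\partial r)_h$ be the tangent to the transition line at the CEP. Then

$$
v=\frac{\ell\,(\ell\cdot\rho_c)}{S}+O(R^{\alpha+\beta}),\qquad c_s^2=\frac{(\ell\cdot\rho_c)^2}{w_c\,S}+O(R^{\alpha+\beta}). \tag{20}
$$

We assume the generic case $\ell\cdot\rho_c\ne0$ and $\partial_Th\neq0$. Along $\mu_B=\mu_c$ one has $R\propto|t|^{1/\Delta}$ asymptotically, with $t=T/T_c-1$. Hence

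$$
s-s_c\propto\mathrm{sgn}(t)\,|t|^{1/\delta},\qquad T\Big(\frac{\partial s}{\partial T}\Big)_{\mu_B}\propto|t|^{-(1-1/\delta)},\qquad c_s^2\propto|t|^{\alpha/\Delta}. \tag{21}
$$

These are the expected Ising laws. The exponent $1-1/\delta\simeq0.791$ replaces the fitted value $0.63$ of Ref. [1]. The isentropic $c_s^2$ vanishes only with the exponent $\alpha/\Delta\simeq0.070$, much more slowly than the ratio at fixed $\mu_B$ considered there.

If Eq. (3) holds at the CEP, the masses are continuous there, with $m_i-m_{i,c}=O(R^\beta)$.

## IV. Transport coefficients

We assume Eq. (3) at the CEP and use on-shell partons in the relaxation time approximation. Their masses are obtained from Sec. II A with $\Gamma_i=0$, so that the kinetic theory has exactly the EoS (9). The relaxation times $\tau_i(p)$ are positive smooth functions of $T$, $\mu_B$ and the masses. They and their derivatives are bounded by a polynomial in $p$. We abbreviate

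$$
\langle X\rangle=\sum_id_i\int\!\frac{d^3p}{(2\pi)^3}\,f_i(1\pm f_i)\,X_i,\qquad E_i=\sqrt{p^2+m_i^2}.
$$

A subscript $q$ restricts the sum to quarks and antiquarks, and $g$ to gluons.

### A. Shear and bulk viscosities

In a uniform expansion at rate $\vartheta$, the densities obey $\dot\rho=-\vartheta\rho$ and the momenta obey $\dot p=-\vartheta p/3$. The argument $(E_i-B_i\mu_B)/T$ of $f_i$ then changes at the rate $-\vartheta\mathcal A_i/T$, where

$$
\mathcal A_i=\frac{p^2-X_i}{3E_i}-B_i\,v_\mu-(E_i-B_i\mu_B)\frac{v_T}{T},\qquad X_i=-\tfrac32\,\mathcal Dm_i^2. \tag{22}
$$

The viscosities take the standard quasiparticle form [17]

$$
\eta=\frac1{15T}\Big\langle\tau\frac{p^4}{E^2}\Big\rangle,\qquad \zeta=\frac1T\big\langle\tau\mathcal A^2\big\rangle. \tag{23}
$$

At $\mu_B=0$ these are the expressions of Ref. [1]. At finite $\mu_B$, the derivatives in $\mathcal A_i$ must be taken along the isentrope.

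Applying $\mathcal D$ to the ideal-gas integrals for $n$ and $s$, and integrating by parts in $p$, gives

$$
\mathcal Dn=n-\frac{\langle B\mathcal A\rangle}{T},\qquad \mathcal Ds=s-\frac{\langle(E-B\mu_B)\mathcal A\rangle}{T^2}.
$$

The masses reproduce both $n$ and $s$, so $\mathcal Dn=n$ and $\mathcal Ds=s$. Therefore

$$
\langle B\mathcal A\rangle=\langle E\mathcal A\rangle=0. \tag{24}
$$

The source term is thus orthogonal to the collision invariants, as baryon number and energy conservation require. For this reason Eq. (23) also holds for the conserving collision term of Ref. [18].

Equations (24) form a triangular linear system for $X_q$ and $X_g$. Its diagonal entries are proportional to $\langle B/E\rangle>0$ and $\langle1\rangle_g>0$. Hence the $X_i$ are affine in $v$, and $\zeta$ is a quadratic polynomial in $v$, with coefficients smooth in $(T,\mu_B,s,n)$.

By Eq. (20), $v\to0$ at the CEP from every direction. We obtain

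$$
\zeta_c=\frac1{9T_c}\Big\langle\tau\,\frac{(p^2-X)^2}{E^2}\Big\rangle,\qquad
X_q=\frac{\langle Bp^2/E\rangle}{\langle B/E\rangle},\qquad
X_g=\frac{\langle p^2\rangle-X_q\langle1\rangle_q}{\langle1\rangle_g}. \tag{25}
$$

This value is finite and positive. It is fixed by $T_c$, $\mu_c$, the masses and the relaxation times at the CEP. It contains no mass derivatives, critical amplitudes or mapping angles.

Eliminating $S$ from Eq. (20) gives $v=\ell\,w_cc_s^2/(\ell\cdot\rho_c)+O(R^{\alpha+\beta})$. With constants $\zeta_1$ and $\zeta_2$, the specific viscosities therefore behave as

$$
\frac\zeta s=\frac{\zeta_c+\zeta_1c_s^2+\zeta_2c_s^4}{s_c}+O(R^\beta),\qquad \frac\eta s=\frac{\eta_c}{s_c}+O(R^\beta). \tag{26}
$$

Sasaki and Redlich [19] argued from scaling that static singularities do not make the kinetic bulk viscosity diverge. Equations (25) and (26) give its limit and its leading corrections in a model with an Ising EoS. For $\zeta_1\ne0$ it has a cusp $|t|^{0.070}$ along $\mu_B=\mu_c$.

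### B. Electric, baryon and strangeness conductivities

For a charge $q=B,Q,S$, the source term is proportional to $\mathbf p\,(q_i/E_i-n_q/w)$. It is orthogonal to the momentum, because $\langle qp^2/E\rangle=3Tn_q$ and $\langle p^2\rangle=3Tw$. The conductivity matrix is

$$
\sigma_{qq'}=\frac1{3T}\Big\langle\tau p^2\Big(\frac qE-\frac{n_q}{w}\Big)\Big(\frac{q'}E-\frac{n_{q'}}{w}\Big)\Big\rangle. \tag{27}
$$

It is symmetric and positive semidefinite. It is also smooth in $(T,\mu_B,s,n)$ and does not contain $v$. Like $\eta$, it differs from its critical value by $O(|t|^{1/\delta})$ along $\mu_B=\mu_c$. Its jump across the first-order line is $O\big((\mu_B-\mu_c)^\beta\big)$.

## V. Conclusions and outlook

We have constructed an EoS with a 3D Ising CEP and a first-order transition whose stability and causality follow from those of its smooth inputs.

▶ The merging rule (9) bounds $c_s^2$ by the enthalpy-weighted mean of the input values. This holds for any number of conserved charges and also in the mixed phase.

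▶ Equations (17) and (18) place a CEP anywhere on a prescribed transition line and leave the crossover EoS unchanged for $|\boldsymbol\mu|\le\mu_0$. The transition need not be weak, and no stability or causality scan of the singular EoS is required.

▶ The DQPM reproduces this EoS with unique, thermodynamically consistent masses exactly where the inequalities (3) hold.

▶ The kinetic transport coefficients are finite at the CEP, with the values and corrections given in Eqs. (23)–(27).

These results have four limitations.

First, admissibility of the smooth background is an assumption. It has to be checked once for the chosen lQCD parametrization, and we have produced no numerical tables.

Second, the merging adds finite, nonnegative curvature wherever the weights change. This can produce smooth secondary maxima of the susceptibilities. The constants in Eq. (8) were not optimized to reduce them. The family (17) also modifies cold matter above $\mu_0$, so nuclear-matter applications should use a hadronic model for $P_-$.

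Third, Eq. (3) can fail, for instance near the crossover, where momentum-independent masses are known to have difficulty describing the entropy and the baryon density together [20]. The EoS remains valid there, but its microscopic description needs further degrees of freedom.

Fourth, kinetic theory with finite relaxation times omits the slow critical modes of model H, which make the full transport coefficients diverge [21]. The coefficients of Sec. IV are the backgrounds to which those modes must be added, for example in Hydro+ [22].
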